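\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tb}{T_{\mathrm{bif}}}

\begin{document}

\title{Irreducibility for rational maps with prescribed multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F46; Secondary 37F10, 37P45}

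\begin{abstract}
We study the variety of degree $d$ rational maps having $k$ cycles with given periods and multipliers. We allow every $k\le 2d-3$, so that the variety may be as small as a curve in moduli space. We prove that it is irreducible when the multipliers are generic, and whenever they are attracting and non-zero. The periods are subject to a condition which holds if they are distinct and which, for $d\ge 6$, only forbids marking all the fixed points. We deduce that, for every $d\ge2$ and every $k\le 2d-3$, the set of maps with at least $k$ attracting cycles is connected, and so is the support of the $k$th power of the bifurcation current.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Much of what is known about the parameter spaces of complex dynamics has been learned by cutting them into slices. Milnor \cite{Milnor} sliced the moduli space of quadratic rational maps by the curves $\Per_n(w)$, on which a cycle of period $n$ has multiplier $w$. In degree $d$ the moduli space has dimension $2d-2$, and one can prescribe the multipliers of several cycles at once. The resulting subvarieties govern the higher bifurcation loci introduced by Bassanelli and Berteloot \cite{BB}.

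The first global question about such a slice is whether it is irreducible. The results in this direction mostly concern curves cut out by one critical orbit relation in a two-dimensional space. Arfeux and Kiwi \cite{AK} treated cubic polynomials with a periodic critical point, and Buff, Epstein and Koch \cite{BEK} treated curves on which a critical point is prefixed. Ramadas \cite{Ramadas} reduced the irreducibility of $\Per_n(0)$ to that of the $n$th Gleason polynomial. In arbitrary degree, Gorbovickis \cite{Gor1,Gor2} showed that the space of maps with marked cycles is irreducible, and studied the independence of the multipliers on it. Independence gives the dimension of a generic slice, but not its number of components.

In this paper we prove irreducibility for generic multipliers and for non-zero attracting multipliers, in every degree and for slices of every positive dimension. We then apply this to the topology of parameter space. The boundary of the Mandelbrot set is connected, and Dujardin \cite[Question 3.14]{Dujardin} asked, for polynomials, whether the same is true of the support of the bifurcation measure. For rational maps there are $2d-2$ nested bifurcation loci for which one can ask this question. We show that the first $2d-3$ of them are connected. Our method does not decide the last one, and it does not reach the multiplier $0$.

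\subsection{Definitions}

Let $\Rat_d$ be the space of rational maps of degree $d\ge2$. It is a smooth irreducible variety of dimension $2d+1$, and its quotient by M\"obius conjugacy is the moduli space $\M_d$. Periods are always exact periods. We write $\D^*$ for the punctured unit disk.

\begin{defn}
Let $\bn=(n_1,\dots,n_k)$ be a tuple of positive integers. We denote by $X_d(\bn)$ the space of all $(f,O_1,\dots,O_k)$, where $f\in\Rat_d$ and the $O_j$ are distinct cycles of $f$, with $O_j$ of period $n_j$ and of multiplier $\lambda_j\neq1$. The \emph{multiplier map} is
\[
\Lambda=(\lambda_1,\dots,\lambda_k)\colon X_d(\bn)\to\C^k .
\]
For $\bw\in\C^k$ we put $V(\bn,\bw)=\Lambda^{-1}(\bw)$, and we write $\Per_{\bn}(\bw)$ for its image in $\M_d$.
\end{defn}

The space $X_d(\bn)$ is the quotient of the corresponding space of maps with marked periodic points by a free action of $\prod_j\Z/n_j\Z$. It is a quasiprojective variety. Since $\lambda_j\ne1$, it is \'etale over $\Rat_d$, and so it is smooth. We rely on the following two facts.

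\begin{prop}[{\cite[Lemma 2.3 and Theorem 1.1]{Gor1}}]\label{p:gor}
If $X_d(\bn)$ is non-empty, then it is irreducible. If moreover $d=k=2$, then $\lambda_1$ and $\lambda_2$ are algebraically independent over $\C$.
\end{prop}

\begin{ex}
In $\M_2\cong\C^2$ the curves $\Per_1(w)$ and $\Per_2(w)$ are lines, but the degree of $\Per_n(w)$ grows exponentially with $n$ \cite{Milnor}. In the four-dimensional space $\M_3$, three multipliers must be prescribed to obtain a curve.
\end{ex}

Our proof compares degree $d$ with degree $d-1$, and this leads to a mild condition on the periods.

\begin{defn}
A tuple $\bn$ of length $k$, where $1\le k\le 2d-3$, is \emph{admissible} in degree $d$ if $d=2$, or if $d\geq 3$ and $X_{d-1}(\bn)$ is non-empty.
\end{defn}

\begin{lem}\label{l:adm}
A tuple of length $k\le 2d-3$ is admissible unless one of the following holds.
\begin{itemize}
\item More than $d$ of its entries equal $1$.
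\item $d=3$, and at least two entries equal $2$ or three entries equal $3$.
\item $d=4$, and at least four entries equal $2$.
\item $d=5$, and seven entries equal $2$.
\end{itemize}
In particular, it is admissible if its entries are distinct, or are all at least $4$.
\end{lem}

\begin{proof}
Let $e=d-1\ge2$, so that $k\le 2e-1$. A general map of degree $e$ has $e+1$ fixed points. For $m\ge2$ it has $N_e(m)=\frac1m\sum_{i\mid m}\mu(m/i)e^i$ cycles of period $m$, where $\mu$ is the M\"obius function. The only values of $N_e(m)$ smaller than $2e-1$ are $N_2(2)=1$, $N_2(3)=2$, $N_3(2)=3$ and $N_4(2)=6$.
\end{proof}

The first exception cannot be removed, since the multipliers of the $d+1$ fixed points are related by the holomorphic index formula.

Finally, let $L(f)$ be the Lyapunov exponent of the measure of maximal entropy of $f$. The function $L$ is continuous and plurisubharmonic on $\Rat_d$, and the support of the \emph{bifurcation current} $\Tb=dd^cL$ is the bifurcation locus \cite{DeMarco}.

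\begin{defn}
For $1\le k\le 2d-2$, the \emph{$k$th bifurcation locus} is $\supp\Tb^k$. We also write $\A_k\subset\Rat_d$ for the open set of maps with at least $k$ attracting cycles, superattracting cycles included.
\end{defn}

Both sets are invariant under conjugacy, and if they are connected then so are their images in $\M_d$. Our results are the following.

\begin{mthm}\label{t:irr}
Let $d\ge2$ and let $\bn$ be an admissible tuple of length $k\le 2d-3$. Then $V(\bn,\bw)$ is a smooth irreducible variety of dimension $2d+1-k$
\begin{enumerate}
\item for every $\bw$ outside a proper algebraic subset of $\C^k$, and
\item for every $\bw\in(\D^*)^k$.
\end{enumerate}
In both cases $\Per_{\bn}(\bw)$ is irreducible of dimension $2d-2-k$.
\end{mthm}

\begin{mthm}\label{t:att}
For $d\ge2$ and $1\le k\le 2d-3$, the set $\A_k$ is connected.
\end{mthm}

\begin{mthm}\label{t:bif}
For $d\ge2$ and $1\le k\le 2d-3$, the set $\supp\Tb^k$ is connected. It remains connected after removing any proper algebraic subset of $\Rat_d$.
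\end{mthm}

The two parts of Theorem~\ref{t:irr} occupy Sections~\ref{s:generic} and~\ref{s:attracting}. Theorems~\ref{t:att} and~\ref{t:bif} are deduced in Section~\ref{s:connected}. In Section~\ref{s:maximal} we show that the bound $2d-3$ cannot be raised in Theorems~\ref{t:irr} and~\ref{t:att}.

\section{Irreducibility for the generic case}\label{s:generic}

Let $K$ be the function field of $X_d(\bn)$. The first part of Theorem~\ref{t:irr} amounts to saying that $\C(\lambda_1,\dots,\lambda_k)$ is algebraically closed in $K$. We prove this in three steps.
\begin{enumerate}
\item We check that enough multipliers are independent in degree $d-1$.
\item We add a pole to a map of degree $d-1$, very close to its $j$th cycle. This gives that cycle a new multiplier, and the map depends \emph{rationally} on it.
\item We use this rational dependence to adjoin the $\lambda_j$ one at a time.
\end{enumerate}
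The idea of proving irreducibility from a rational point at infinity was used for $\Per_n(0)$, over $\mathbb{Q}$, by Ramadas \cite{Ramadas}; see also \cite{BEK}. Here the ground field is generated by the multipliers.

We claim no novelty for the first step. It is proved in \cite{Gor1} under restrictions on the periods. Multiplier asymptotics near the holes of a degenerate map, which we use below, are applied to the independence problem in \cite{Gor2}. We include a proof of the exact statement that we need. Call a tuple $\bm$ \emph{independent in degree $e$} if $X_e(\bm)$ is non-empty and its multiplier map is dominant.

\begin{lem}\label{l:addtwo}
Let $e\ge2$, $a\ge2$ and $b\ge1$. If $\bm$ is independent in degree $e$, then $(\bm,a,b)$ is independent in degree $e+1$.
\end{lem}

\begin{proof}
For $g\in\Rat_e$ and $p\in\C$ with $g(p)\ne\infty$, the map
\[
f(z)=g(z)+\frac{t}{z-p}
\]
has degree $e+1$ when $t\neq0$. Suppose that $p$ is not periodic under $g$. Let $y$ satisfy $g^{\circ(a-1)}(y)=p$, with the orbit from $y$ to $p$ lying in $\C$ and $(g^{\circ(a-1)})'(y)\ne0$. Since $p$ is not periodic, $y\ne g(p)$, and this orbit meets $p$ only at its end. We have $f(p+tu)=g(p+tu)+1/u$. Hence $f^{\circ a}(p+tu)-(p+tu)$ is holomorphic in $(t,u)$ near $(0,1/(y-g(p)))$, and vanishes there with non-zero derivative in $u$. The implicit function theorem gives a cycle of $f$ of period $a$. It has exactly one point near $p$, and the image of that point is near $y$. Since $f'(p+tu)=g'(p+tu)-1/(tu^2)$, its multiplier $\alpha$ has the property that $t\alpha$ is holomorphic in $(g,p,t)$, with
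\begin{equation}\label{e:pole}
-t\alpha|_{t=0}=A:=(y-g(p))^2\,(g^{\circ(a-1)})'(y).
\end{equation}
In the same way, a point $y'$ with $g^{\circ(b-1)}(y')=p$ gives a cycle of period $b$, with multiplier $\beta$ and corresponding constant $B$. When $b=1$ we have $y'=p$.

We now choose $g$, $p$, $y$ and $y'$. Take a general point $x_0\in X_e(\bm)$, with underlying map $g$, at which the multiplier map is a submersion. A general map of degree $e$ has a point $q$ of period $a$ which is not a critical value of $g^{\circ(a-1)}$ or $g^{\circ(b-1)}$, as the example $z^e$ shows. Let $y(p)$ be the local inverse of $g^{\circ(a-1)}$ near $q$ with $y(q)=g(q)$. Let $y'(p)$ be a local inverse of $g^{\circ(b-1)}$ near $q$ with $y'(q)\ne g(q)$. Such a branch exists for $b\ge2$ because $q$ has $e^{b-1}\ge2$ preimages, and for $b=1$ because $a\ge2$. After conjugating, the orbits of $y(q)$ and $y'(q)$ avoid $\infty$.

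As a function of $p$, the ratio $A/B$ vanishes at $q$ but not at nearby non-periodic points. So we can choose a non-periodic $p_0$ near $q$ at which $\partial(A/B)/\partial p\neq0$. For $(x,p,t)$ near $(x_0,p_0,0)$ the marked cycles persist, and they stay away from $p$. The two new cycles are different from these, and they are different from each other because $y\neq y'$.

Consider the map whose components are the multipliers of the marked cycles, followed by $\alpha/\beta$ and $1/\alpha$. It is holomorphic near $(x_0,p_0,0)$. On $t=0$ the first group of components depends only on $x$, the next equals $A/B$, and the last vanishes to order exactly one. So the map is a submersion at $(x_0,p_0,0)$, and hence at nearby points with $t\neq0$. The image of the multiplier map of $X_{e+1}(\bm,a,b)$ therefore has interior.
\end{proof}

One tuple has to be treated separately.

\begin{lem}\label{l:sixtwos}
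The tuple $(2,2,2,2,2,2)$ is independent in degree $4$.
\end{lem}

\begin{proof}
Take general $\rho$, $p_i$ and $c_i$, a small $t\ne0$, and
\[
f(z)=\rho z+t\sum_{i=1}^3\frac{c_i}{z-p_i}.
\]
As $t\to0$ we have $f(p_i+tu)\to\rho p_i+c_i/u$. As in the previous proof, there is a $2$-cycle near $\{p_i,p_i/\rho\}$ for each $i$, and one near $\{p_i,p_j\}$ for each $i<j$. Call their multipliers $\alpha_i$ and $\alpha_{ij}$. The functions $t\alpha_i$ and $t^2\alpha_{ij}$ are holomorphic at $t=0$, with values
\[
-\frac{\rho(\rho-\rho^{-1})^2p_i^2}{c_i}
\qquad\text{and}\qquad
\frac{(p_j-\rho p_i)^2(p_i-\rho p_j)^2}{c_ic_j}.
\]
Put $s=\rho+\rho^{-1}$ and $x_{ij}=p_i/p_j+p_j/p_i$. At $t=0$ we obtain
\[
\frac{\alpha_{ij}}{\alpha_i\alpha_j}=J_{ij}^2,\qquad J_{ij}=\frac{s-x_{ij}}{s^2-4}.
\]
The parameters $c_i$ move the three numbers $t\alpha_i$ freely and do not appear in the $J_{ij}$. It is therefore enough to show that the three $J_{ij}$ have independent differentials at a general point. The six multipliers will then have independent differentials for small fixed $t$.

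The functions $J_{12}$, $(J_{12}-J_{13})/J_{12}^2$ and $(J_{12}-J_{23})/J_{12}^2$ are holomorphic in $1/s$ at $s=\infty$. There the first has a simple zero, and the others equal $x_{13}-x_{12}$ and $x_{23}-x_{12}$. The Jacobian determinant of this last pair with respect to $(p_2,p_3)$ is $9/8$ at $(p_1,p_2,p_3)=(1,2,4)$, which completes the proof.
\end{proof}

\begin{prop}\label{p:indep}
Let $e\ge2$, and let $\bm$ have length at most $2e-2$, with at most $e$ entries equal to $1$. Suppose that $\bm\ne(2,2)$ if $e=2$, and that $\bm\neq(2,2,2,2)$ if $e=3$. Then $\bm$ is independent in degree $e$.
\end{prop}

\begin{proof}
By appending entries equal to $3$, we may assume that the length is $2e-2$. We use induction on $e$, the case $e=2$ being Proposition~\ref{p:gor}. Let $e\ge3$. By Lemma~\ref{l:addtwo}, it suffices to delete two entries, not both equal to $1$, so that the hypotheses hold in degree $e-1$.

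If $e$ entries equal $1$, we delete one of them and one of the $e-2$ others. If fewer than $e$ entries equal $1$ and some entry differs from $2$, we keep that entry. At least $e-1\ge2$ entries exceed $1$, so we can delete one of these together with a further entry. If all entries equal $2$, then $e\ge4$. For $e=4$ we apply Lemma~\ref{l:sixtwos}, and for $e\ge5$ we delete any two entries.
\end{proof}

For the two excluded tuples, $X_e(\bm)$ is empty.

We come to the second step. Recall that a \emph{place} from a field $K$ to a field $K'$ is a homomorphism from a valuation ring of $K$ to $K'$ whose kernel is the maximal ideal. It is given the value $\infty$ outside that ring. Places can be composed, and ours will all be the identity on $\C$. The next observation is the one behind the Lang--Nishimura theorem.

\begin{lem}\label{l:place}
Let $X$ be a smooth irreducible complex variety, let $K'\supset\C$ be a field, and let $x$ be a point of $X$ with values in $K'((t))$. Then there is a place $\pi$ from $\C(X)$ to $K'$ with the following property. If $h$ is a regular function on $X$ and $h(x)\in K'[[t]]$, then $\pi(h)$ is the constant term of $h(x)$.
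\end{lem}

\begin{proof}
Let $\mathcal{O}$ be the local ring of the scheme $X$ at the image of $x$. It is regular; let $z_1,\dots,z_r$ be a regular system of parameters. Each $\mathcal{O}/(z_1,\dots,z_{i-1})$ is a regular local domain, and its localisation at $(z_i)$ is a discrete valuation ring. Composing the corresponding places gives a place from $\C(X)$ to the residue field of $\mathcal{O}$ which extends the quotient map of $\mathcal{O}$. The point $x$ embeds this residue field in $K'((t))$. Now compose with the place $t=0$.
\end{proof}

From now on $\bn$ is admissible. If one of its entries equals $1$, we reorder so that $n_k=1$.

\begin{prop}\label{p:place}
For each $j\le k$ there are an algebraically closed field $F\supset\C$, an indeterminate $\xi$, and a place $\pi$ from $K$ to $F(\xi)$ such that $\pi(\lambda_j)=\xi$, while $\pi(\lambda_1),\dots,\pi(\lambda_{j-1})$ lie in $F$ and are algebraically independent over $\C$.
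\end{prop}

\begin{proof}
Write $n=n_j$, and suppose first that $d\ge3$. Let $F$ be an algebraic closure of the function field of $X_{d-1}(\bn)$. Let $(g,O_1,\dots,O_k)$ be the generic point, regarded as a map with marked cycles over $F$, and let $\rho_i\in F\setminus\{1\}$ be the multiplier of $O_i$.

The tuple $(n_1,\dots,n_{k-1})$ has length at most $2(d-1)-2$. By our ordering, at most $d-1$ of its entries equal $1$. It occurs in degree $d-1$, so it is not one of the two excluded tuples. By Proposition~\ref{p:indep}, the elements $\rho_1,\dots,\rho_{k-1}$ are algebraically independent. The same proposition, applied to a single cycle, shows that $\rho:=\rho_j$ is non-zero.

Conjugate over $F$ so that $0\in O_j$ and no marked cycle contains $\infty$. Put $\kappa=(g^{\circ(n-1)})'(g(0))$, so that $\rho=\kappa g'(0)$. Define $s,b\in F(\xi)$ by
\[
1-s=\frac{1-\rho}{\rho-\xi},\qquad \kappa b=\frac{(1-\rho)^2}{\rho-\xi}.
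\]
Let $R=F(\xi)[[t]]$, and consider
\begin{equation}\label{e:family}
f(z)=g(z)+\frac{t^2b}{z-ts}.
\end{equation}
Since $b\ne0$ and $ts$ is not a pole of $g$, this map has degree $d$ over $F(\xi)((t))$.

At every marked periodic point of $g$ other than $0$, the Taylor series of $f$ has coefficients in $R$ and agrees with that of $g$ modulo $t^2$. For $i\ne j$ we have $\rho_i\neq1$, so Hensel's lemma lifts $O_i$ to a cycle of $f$ in $R$. Its multiplier is congruent to $\rho_i$ modulo $t$.

To lift $O_j$, we substitute $z=tu$ and expand about $u=1$. As $s\ne1$, we obtain an identity in $R[[u-1]]$,
\[
f(tu)=g(0)+t\Bigl(g'(0)u+\frac{b}{u-s}\Bigr)+O(t^2).
\]
The next $n-1$ iterates take place at the points of $O_j\setminus\{0\}$. Therefore
\[
t^{-1}f^{\circ n}(tu)=Q(u)+O(t),\qquad Q(u)=\rho u+\frac{\kappa b}{u-s}.
\]
Our choice of $s$ and $b$ gives
\[
Q(1)=\rho+(1-\rho)=1,\qquad Q'(1)=\rho-(\rho-\xi)=\xi .
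\]
Since $\xi\ne1$, Hensel's lemma gives $u\in1+tR$ with $f^{\circ n}(tu)=tu$. The multiplier of this point is congruent to $\xi$ modulo $t$.

The $k$ cycles that we have found reduce modulo $t$ to $O_1,\dots,O_k$. So they are distinct and have periods $n_1,\dots,n_k$. They define a point of $X_d(\bn)$ with values in $F(\xi)((t))$, and Lemma~\ref{l:place} provides the place.

Now let $d=2$, so that $j=k=1$. Take $F=\C$, let $\omega$ be a primitive $n$th root of unity, put $b=1-\xi$, and use
\[
f(z)=\omega\Bigl(\Bigl(1-\frac{tb}{n}\Bigr)z+\frac{t^2b}{z-1}\Bigr).
\]
The same calculation along the cycle $1,\omega,\dots,\omega^{n-1}$ gives
\[
f^{\circ n}(1+tu)=1+tQ(u)+O(t^2),\qquad Q(u)=u-b+\frac bu .
\]
Once more $Q(1)=1$ and $Q'(1)=\xi$, and we conclude as before.
\end{proof}

The maps $Q$ are rescaling limits in the sense of Kiwi \cite{Kiwi}. The one used for $d=2$ appears in the work of Epstein \cite{Epstein}. The third step is pure field theory.

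\begin{lem}\label{l:field}
Let $\C\subset E\subset K$ be fields, with $E$ algebraically closed in $K$, and let $\lambda\in K$. Let $F$ be algebraically closed, and let $\pi$ be a place from $K$ to $F(\xi)$ with $\pi(E)\subset F$ and $\pi(\lambda)=\xi$. Then $\lambda$ is transcendental over $E$, and $E(\lambda)$ is algebraically closed in $K$.
\end{lem}

\begin{proof}
The place embeds $E$ in $F$, and we identify $E$ with its image. It sends each non-zero polynomial in $\lambda$ over $E$ to the same polynomial in $\xi$. So $\lambda$ is transcendental over $E$, and the valuation ring of $\pi$ contains $E(\lambda)$.

Let $M\subset K$ be a finite extension of $E(\lambda)$. A valuation ring is integrally closed, so it contains $M$, and $\pi$ embeds $M$ in $F(\xi)$. Let $\overline E$ be the algebraic closure of $E$ in $F$. An element of $\pi(M)$ is algebraic over $E(\xi)$, so it has a finite orbit under $\operatorname{Aut}(F/\overline E)$ acting on coefficients. When we write it in lowest terms with monic denominator, its coefficients have finite orbits, and so they lie in $\overline E$.

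Thus $E(\xi)\subset\pi(M)\subset E_1(\xi)$ for a finite Galois extension $E_1$ of $E$. The extensions $E_1(\xi)/E(\xi)$ and $E_1/E$ have the same Galois group. It follows that $\pi(M)=E_2(\xi)$ for a field $E_2$ between $E$ and $E_1$. The preimage of $E_2$ in $M$ is a subfield of $K$ which is algebraic over $E$. By hypothesis it equals $E$, and so $M=E(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irr}(1)]
The field $\C$ is algebraically closed in $K$. Suppose that the same holds for $E=\C(\lambda_1,\dots,\lambda_{j-1})$. The place of Proposition~\ref{p:place} sends the generators of $E$ to algebraically independent elements of $F$, so $\pi(E)\subset F$. By Lemma~\ref{l:field}, the element $\lambda_j$ is transcendental over $E$, and $E(\lambda_j)$ is algebraically closed in $K$.

By induction, $\Lambda$ is dominant and $\C(\lambda_1,\dots,\lambda_k)$ is algebraically closed in $K$. This means that the generic fibre of $\Lambda$ is geometrically irreducible, and it follows that the fibres over a dense Zariski open set are non-empty and irreducible \cite[4.5.9 and 9.7.7]{EGA}. By generic smoothness, after shrinking that set they are smooth of dimension $2d+1-k$.
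\end{proof}

\section{Irreducibility for the attracting case}\label{s:attracting}

We now move from one fibre over $(\D^*)^k$ to all the others. The tool is the classical quasiconformal change of an attracting multiplier, due to Sullivan and to Douady and Hubbard. We will use it to show two things.
\begin{itemize}
\item Every fibre over $(\D^*)^k$ is smooth.
\item If one of these fibres is non-empty and connected, then all of them are.
\end{itemize}
The second point needs care. The maps in a fibre have free critical points, and we do not know that the deformation depends continuously on the map. In the two lemmas below, $\bn$ need not be admissible.

Let $\bw,\bw'\in(\D^*)^k$, and choose logarithms $\ell_j$ of $w_j$ and $\ell_j'$ of $w_j'$. Put
\[
a_j=\frac{\ell_j'-\ell_j}{\operatorname{Re}\ell_j},\qquad h_j(\zeta)=\zeta|\zeta|^{a_j}.
\]
Then $\operatorname{Re}a_j>-1$, so $h_j$ is a quasiconformal homeomorphism of $\C$. It satisfies $h_j(w_j\zeta)=w_j'h_j(\zeta)$. Its Beltrami form
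\[
\nu_j=\frac{a_j}{2+a_j}\,\frac{\zeta}{\bar\zeta}\,\frac{d\bar\zeta}{d\zeta}
\]
is invariant under all maps $\zeta\mapsto c\zeta$.

Let $x=(f,O_1,\dots,O_k)\in V(\bn,\bw)$. For $z\in O_j$, the Koenigs function of $f^{\circ n_j}$ at $z$ is defined on the whole basin of $z$ and is unique up to scale. Pull back $\nu_j$ by it, do this for all $j$ and $z$, and extend by zero outside these basins. We obtain an $f$-invariant Beltrami form $\mu_x$, whose norm is less than $1$ and does not depend on $x$. Let $\phi_x$ be the quasiconformal homeomorphism with Beltrami form $\mu_x$ which fixes $0$, $1$ and $\infty$, and put
\[
S(x)=\bigl(\phi_x\circ f\circ\phi_x^{-1},\phi_x(O_1),\dots,\phi_x(O_k)\bigr).
\]
If $\kappa$ is a Koenigs function for $O_j$, then $h_j\circ\kappa\circ\phi_x^{-1}$ is holomorphic and is a Koenigs function for $\phi_x(O_j)$. So $S(x)\in V(\bn,\bw')$.

\begin{lem}\label{l:section}
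The map $S\colon V(\bn,\bw)\to V(\bn,\bw')$ is a bijection, and $x$ is joined to $S(x)$ by a path in $\Lambda^{-1}((\D^*)^k)$. Moreover, $\Lambda$ is a submersion at every point of $V(\bn,\bw)$.
\end{lem}

\begin{proof}
In the coordinate $\log\zeta$, the map $h_j$ is the real linear map which fixes $i$ and sends $\ell_j$ to $\ell'_j$. Exchanging $\ell_j$ and $\ell_j'$ replaces $h_j$ by its inverse. The Beltrami form then attached to $S(x)$ is that of $\phi_x^{-1}$, so the reversed construction inverts $S$.

For fixed $x$, the form $\mu_x$ depends holomorphically on $(\ell_1',\dots,\ell_k')$ in a product of left half-planes. By the theorem of Ahlfors and Bers \cite{AB}, so does $S(x)$, and $S(x)=x$ when $\ell_j'=\ell_j$ for all $j$. This gives the path. It also gives a local holomorphic section of $\Lambda$ through $x$, so $\Lambda$ is a submersion there.
\end{proof}

The compactness argument in the next proof is modelled on Douady and Hubbard's study of the straightening map \cite{DH}.

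\begin{lem}\label{l:locconst}
The connected component of $V(\bn,\bw')$ containing $S(x)$ is a locally constant function of $x\in V(\bn,\bw)$.
\end{lem}

\begin{proof}
Otherwise there is a sequence $x_m\to x$ such that no $S(x_m)$ lies in the component of $S(x)$. The maps $\phi_{x_m}$ are normalised and uniformly quasiconformal. After passing to a subsequence, they converge uniformly to a quasiconformal homeomorphism $\psi$. Then $S(x_m)$ converges to
\[
y=\bigl(\psi\circ f\circ\psi^{-1},\psi(O_1),\dots,\psi(O_k)\bigr).
\]
The map here is a uniform limit of rational maps of degree $d$, so it is one itself. The marked cycles are distinct and have the right periods, and their multipliers are the $w_j'$ by continuity. So $y\in V(\bn,\bw')$. The components of an algebraic variety are open, and hence $S(x_m)$ lies in the component of $y$ for large $m$. We will reach a contradiction by joining $S(x)$ to $y$.

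Let $U$ be the union of the basins of the $O_j$ under $f$. Suitably scaled Koenigs functions for $x_m$ converge locally uniformly on $U$ to those for $x$. So $\mu_{x_m}\to\mu_x$ almost everywhere on $U$. If uniformly quasiconformal maps converge to a homeomorphism and their Beltrami forms converge almost everywhere on an open set, then the limit form is the Beltrami form of the limit map on that set \cite[Ch.~IV, \S5]{LV}. Therefore $\psi$ has Beltrami form $\mu_x$ on $U$.

It follows that $\chi=\psi\circ\phi_x^{-1}$ is a normalised quasiconformal conjugacy from $S(x)$ to $y$ which is conformal on $\phi_x(U)$. Its Beltrami form $\sigma$ is invariant under the map of $S(x)$ and vanishes near the marked cycles. Straightening $\tau\sigma$ for $0\le\tau\le1$ gives a path from $S(x)$ to $y$ along which the marked multipliers do not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irr}(2)]
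By the first part, there is $\bw\in(\D^*)^k$ for which $V(\bn,\bw)$ is non-empty and irreducible, and hence connected. Let $\bw'\in(\D^*)^k$ be arbitrary. By Lemma~\ref{l:locconst}, the image of $S$ lies in one component of $V(\bn,\bw')$. By Lemma~\ref{l:section}, this image is the whole of $V(\bn,\bw')$, which is smooth of dimension $2d+1-k$. A smooth connected variety is irreducible.

In both parts, $\Per_{\bn}(\bw)$ is irreducible because it is the image of an irreducible variety. The fibres of $V(\bn,\bw)\to\M_d$ are finite unions of three-dimensional conjugacy orbits, and this gives its dimension.
\end{proof}

The variety $X_d(\bn)$ and the map $\Lambda$ are defined over $\mathbb{Q}$. So the conclusion also holds at every $\bw$ which some field automorphism of $\C$ carries into $(\D^*)^k$. For instance, it holds whenever the $w_j$ are algebraically independent over $\mathbb{Q}$.

\subsection{Differences in the superattracting case}

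The argument stops short of $w_j=0$. A topological conjugacy cannot create a periodic critical point, so there is no analogue of the map $S$. Nor can we simply pass to the limit, since irreducible varieties may specialise to reducible ones. In particular, Theorem~\ref{t:irr} shows that Milnor's curve $\Per_n(w)\subset\M_2$ is irreducible for all $n$ and all $0<|w|<1$, but it makes no assertion about $\Per_n(0)$.

\section{Connectedness for the attracting and bifurcation loci}\label{s:connected}

The proofs of Theorems~\ref{t:att} and~\ref{t:bif} follow a common plan. Theorem~\ref{t:irr} lets us move freely while keeping $k$ cycles under control. Since $k+1\le 2d-2$, we can acquire one more cycle, and then release one of the old ones. In this way the cycles are exchanged one at a time.

Throughout, $1\le k\le 2d-3$. Call a tuple \emph{long} if all its entries are at least $4$. A long tuple of length $k$ is admissible by Lemma~\ref{l:adm}, and a long tuple of length $k+1$ is independent in degree $d$ by Proposition~\ref{p:indep}. The following lemma will let us reduce to long tuples.

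\begin{lem}\label{l:extra}
Let $\bn$ be any tuple of length $k$, let $\bw\in(\D^*)^k$, and let $V$ be a connected component of $V(\bn,\bw)$. Then some map in $V$ has a superattracting cycle of period at least $4$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:section}, $V$ is a smooth irreducible variety of dimension at least $4$. So its maps are not all conjugate. None is a Latt\`es map, since each has an attracting cycle. Take a finite branched cover and resolve its singularities. We obtain a family over a smooth irreducible quasiprojective variety on which all critical points, and their first and second preimages, are marked holomorphically.

McMullen \cite[Theorem 2.2]{McMullen} proved that a stable algebraic family consists either of conjugate maps or of flexible Latt\`es maps. So our family is not stable. By \cite{MSS}, there are a critical point $c$ and a parameter $x_0$ such that the iterates of $c$ are not normal in any neighbourhood of $x_0$. In particular, $c$ is not periodic at $x_0$.

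Choose marked points with $f(c_1)=c$ and $f(c_2)=c_1$. On a small neighbourhood of $x_0$, the points $c$, $c_1$, $c_2$ are distinct and $c$ does not have period $1$, $2$ or $3$. By Montel's theorem, at some parameter in this neighbourhood a positive iterate of $c$ equals one of these three points. At that parameter $c$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:att}]
For a long tuple $\bn$ of length $k$, let $\A(\bn)$ be the image of $\Lambda^{-1}(\D^k)$ in $\Rat_d$. The set $\Lambda^{-1}((\D^*)^k)$ is connected, because its fibres are connected by Theorem~\ref{t:irr} and are joined by the paths of Lemma~\ref{l:section}. It is dense in $\Lambda^{-1}(\D^k)$, because $X_d(\bn)$ is irreducible and no $\lambda_j$ vanishes identically. So $\A(\bn)$ is connected.

Suppose that two long tuples $\bn$ and $\bn'$ differ only in the $j$th entry. The tuple $(\bn,n_j')$ is independent, so the image of its multiplier map meets $\D^{k+1}$. Hence $\A(\bn)$ meets $\A(\bn')$. It follows that all the $\A(\bn)$, for $\bn$ long, lie in one component of $\A_k$.

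Now let $\mathcal{C}$ be any component of $\A_k$; it is open. Among the maps in $\mathcal{C}$ with $k$ marked attracting cycles, choose one with as many marked periods at least $4$ as possible. The multiplier of a single cycle is non-constant by Proposition~\ref{p:indep}, so after a small perturbation the marked multipliers are non-zero. The component $V$ of the fibre through this point projects into $\mathcal{C}$. By Lemma~\ref{l:extra}, some map in $V$ has a superattracting cycle of period at least $4$, and this cycle is not marked. If a marked period were less than $4$, we could mark the new cycle in its place, contrary to our choice. So $\mathcal{C}$ meets $\A(\bn)$ for a long tuple $\bn$, and $\A_k$ has only one component.
\end{proof}

For the bifurcation loci we need a theorem of Gauthier, which builds on \cite{BB}. It is stated there in $\M_d$. Since the projection $\Rat_d\to\M_d$ is open, it holds equally in $\Rat_d$.

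\begin{thm}[{\cite[Theorem 1]{Gauthier}}]\label{t:gauthier}
Let $1\le k\le 2d-2$, and let $w_1,\dots,w_k$ be points of the unit circle different from $1$. Then $\supp\Tb^k$ is the closure of the set of maps having $k$ distinct cycles with multipliers $w_1,\dots,w_k$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:bif}]
Write $B=\supp\Tb^k$, and let $Z$ be a proper algebraic subset of $\Rat_d$, possibly empty. Let $W(\bn,\bw)$ be the set of maps outside $Z$ which underlie a point of $V(\bn,\bw)$.

Let $\bn$ be long, of length $k$ or $k+1$. The multiplier map is dominant, and stays so when we remove the preimage of $Z$. So $W(\bn,\bw)$ is non-empty for all $\bw$ outside a proper algebraic set $\Sigma_{\bn}$. When the length is $k$, Theorem~\ref{t:irr} allows us to enlarge $\Sigma_{\bn}$ so that $V(\bn,\bw)$ is also irreducible. Then $W(\bn,\bw)$ is connected, being the image of a non-empty Zariski open subset of an irreducible variety.

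There are countably many sets $\Sigma_{\bn}$, and each meets the unit torus in a set of measure zero. We can therefore choose $w_1,\dots,w_k,w_1',\dots,w_k'$ on the unit circle, all different from $1$, so that every ordered selection of $k$ or $k+1$ of them, without repetition, avoids every $\Sigma_{\bn}$ of the corresponding length.

Fix a long tuple $\bn'$ of length $k$, and let $\bn$ be any other. For $0\le i\le k$ put
\[
W_i=W\bigl((n_1',\dots,n_i',n_{i+1},\dots,n_k),(w_1',\dots,w_i',w_{i+1},\dots,w_k)\bigr).
\]
Each $W_i$ is connected, and it lies in $B\setminus Z$ by Theorem~\ref{t:gauthier}. For $i\ge1$, both $W_{i-1}$ and $W_i$ contain the non-empty set
\[
W\bigl((n_1',\dots,n_i',n_i,\dots,n_k),(w_1',\dots,w_i',w_i,\dots,w_k)\bigr),
\]
which is defined by $k+1$ cycles. So $W_0=W(\bn,\bw)$ lies in the same component of $B\setminus Z$ as $W_k=W(\bn',\bw')$. Thus one component contains $W(\bn,\bw)$ for every long $\bn$ of length $k$.

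It remains to show that the union of these sets is dense in $B$. The multiplier of a single cycle is non-constant. So the maps with a cycle of period at most $3$ and multiplier in $\{w_1,\dots,w_k\}$ lie in a proper algebraic set $Z'$. Since $L$ is continuous, the current $\Tb^k$ gives no mass to proper analytic sets, by the Chern--Levine--Nirenberg inequalities \cite[Ch.~III, \S3]{Demailly}. If an open set $\Omega$ meets $B$, then so does the open set $\Omega\setminus(Z\cup Z')$. By Theorem~\ref{t:gauthier}, the latter contains a map with $k$ distinct cycles of multipliers $w_1,\dots,w_k$. Their periods are at least $4$, so this map lies in some $W(\bn,\bw)$ with $\bn$ long.

A component of $B\setminus Z$ is therefore dense in $B\setminus Z$. Since components are closed, it is the only one.
\end{proof}

\section{Counterexamples in the maximal case}\label{s:maximal}

We end with the case $k=2d-2$. Here Theorem~\ref{t:att} fails in every degree. A map of degree $d$ has at most $2d-2$ attracting cycles, since each one attracts a critical point. So the unordered list of attracting periods is locally constant on $\A_{2d-2}$. By Proposition~\ref{p:indep}, every long tuple of length $2d-2$ occurs as such a list. Hence $\A_{2d-2}$ has infinitely many components.

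Theorem~\ref{t:irr} also fails, even though the periods are then fixed. Take $d=2$ and $\bn=(1,3)$. There are three polynomials $z^2+c$ whose finite critical point has period $3$. They are the centres of three different hyperbolic components of $\M_2$ \cite{Milnor}. After perturbing each to make both multipliers non-zero, Lemma~\ref{l:section} shows that all three components meet $\Per_{\bn}(\bw)$ for every $\bw\in(\D^*)^2$. This set consists of hyperbolic maps, so it is disconnected.

For Theorem~\ref{t:bif} we have neither a proof nor a counterexample when $k=2d-2$. The slices used in Section~\ref{s:connected} become finite subsets of $\M_d$, and no spare cycle is available for the exchange. The connectedness of the support of the bifurcation measure on $\M_d$ is not settled here.

\end{document}
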